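\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gw}{\omega}
\newcommand{\gs}{\sigma}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cantor}{2^\gw}
\newcommand{\baire}{\gw^\gw}
\newcommand{\rk}{\mathrm{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Capacities and wellordered unions\footnote{2020 AMS subject classification 03E15, 03E60, 28A12, 31C15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
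We construct in ZF+DC an outer regular subadditive capacity, in fact an upper envelope of measures, for which some
coanalytic set has capacity one and inner capacity zero. Thus determinacy does not make such capacities continuous in
wellordered unions, which answers a question of Zapletal. We also show that the property of being a capacity is
$\mathbf\Pi^1_3$-complete and not absolute.
\end{abstract}

\section{Introduction}

Let $X$ be a Polish space. A function $c:\cP(X)\to[0,\infty]$ is an \emph{outer regular subadditive capacity} if

\begin{enumerate}
\item $c$ is a submeasure: it is monotone, subadditive and vanishes at $\emptyset$
\item $c(A)$ is the infimum of the capacities of the open supersets of $A$, for all $A\subset X$
\item $c(\bigcup_nA_n)=\sup_nc(A_n)$ for all sequences $A_0\subset A_1\subset\dots\subset X$
\item $c$ is finite on compact sets.
\end{enumerate}

\noindent A set is \emph{capacitable} if its capacity is the supremum of the capacities of its compact subsets.
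By Choquet's theorem \cite[30.13]{kechris}, analytic sets are capacitable. The subject of this paper is whether
determinacy extends this to all sets, as it does for the Lebesgue measure \cite{ms}.

Positive answers for special classes of capacities go back to Mycielski, Shochat and Busch; see \cite{busch}.
Zapletal treated the strongly subadditive capacities in \cite{z:preservation}, and in \cite{z:newton} the stable
ones, a class which contains the $L^p$ capacities of potential theory for $1<p<\infty$ and the Stepr\=ans capacities.
For both classes, AD implies that all sets are capacitable, and AD+ implies that the capacity is continuous in
increasing wellordered unions. He asked in \cite{z:newton} whether this continuity holds under AD+ for every outer
regular capacity. Besides outer regularity, it is the only property of the capacity needed for the iteration theorem of
\cite{z:preservation}. Similar conclusions hold for many other $\gs$-ideals \cite{z:idealized}, and Schilhan
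\cite{schilhan} has recently derived them from a common principle.

Without outer regularity there is a classical counterexample, based on the separation capacity
(see \cite{dellacherie}). Give a subset of $\cantor\times 2$ capacity one if each of its Borel supersets contains a
vertical section of the space, and zero otherwise. A pair of disjoint, Borel inseparable coanalytic sets is then not
capacitable. Item (2) excludes this example, since it requires Borel sets of every rank to be approximated by
open sets. We show that the answer is nevertheless negative, even for capacities of the following kind.

\begin{definition}
A capacity $c$ is an \emph{envelope of measures} if there is a weakly compact convex set $\cM$ of Borel probability
measures such that $c(B)=\sup\{\mu(B):\mu\in\cM\}$ for all Borel sets $B$.
\end{definition}

\begin{theorem}
\label{firsttheorem}
(ZF+DC) There are an outer regular subadditive capacity $c$ on $\cantor$ and a coanalytic set $A\subset\cantor$ such that

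\begin{enumerate}
\item $c$ is an envelope of measures
\item $c(A)=1$, while $c(B)=0$ for every analytic set $B\subset A$
\item $A$ is the union of an increasing $\gw_1$-sequence of Borel sets of capacity zero.
\end{enumerate}
\end{theorem}

Several remarks are in order.

\begin{itemize}
\item The theorem holds in particular under AD+ and in the Solovay model. There the null ideal $I_c$ is not closed
under wellordered unions, and some $I_c$-positive set has no $I_c$-positive Borel subset.
\item The set $A$ is null for every measure in $\cM$, but none of its Borel supersets has this property.
\item Normalized strongly subadditive capacities on compact spaces are envelopes of measures \cite{choquet}. So strong
subadditivity cannot be weakened to this consequence in the results of \cite{z:preservation} quoted above.
\item The capacity has a potential theoretic form. Up to truncation at $1$, it is the infimum of the weights of
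measures whose potential, for a certain lower semicontinuous kernel, is at least $1$ on the given set.
\end{itemize}

Our second theorem concerns item (3) in the definition of a capacity. Let $\Psi$ be the compact space of all
$[0,1]$-valued submeasures on the algebra of clopen subsets of $\cantor$. For $\psi\in\Psi$ put
$\psi^*(O)=\sup\{\psi(V):V\subset O$ is clopen$\}$ for open sets $O$, and extend $\psi^*$ to all sets by outer
regularity. Then $\psi^*$ satisfies (1), (2) and (4). Choquet \cite{choquet} proved that (3) follows from strong
subadditivity of $\psi$, a closed condition. In general there is no criterion simpler than the definition.

\begin{theorem}
\label{secondtheorem}
\begin{enumerate}
\item The set $\{\psi\in\Psi:\psi^*$ is a capacity$\}$ is $\mathbf\Pi^1_3$-complete.
\item There is $\psi\in\Psi\cap L$ such that $\psi^*$ is a capacity if and only if every real is constructible.
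\end{enumerate}
\end{theorem}

\noindent So a capacity can cease to be one as soon as any real is added.

The capacities are generated freely. Small open sets are indexed by sets of \emph{codes}. For every convergent
sequence of small open sets there is a code, of slightly greater cost, whose task is to cover the upper limit of the
sequence. A point of the space is essentially the closed set of codes which do not cover it, and continuity in
increasing unions turns into a closure property of these closed sets. The difficulty is to find an \emph{analytic} family of sets
with this property which has many \emph{countable} members. This is done in Section~\ref{saturated}. To make the closure
process terminate, each code is required to decide the wellfoundedness of all orderings carried by the codes below it, in the
spirit of Spector's theorem that the hyperjump raises $\gw_1^{CK}$.

The construction leaves the following open.

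\begin{question}
Can the capacity in Theorem~\ref{firsttheorem} be chosen so that the forcing $P_{I_c}$ of Borel $I_c$-positive sets is
proper? Does Theorem~\ref{secondtheorem}(1) hold for envelopes of measures?
\end{question}

We work in ZF+DC and follow the notation of \cite{kechris}. From that book we use the Lusin--Novikov theorem
(a Borel set with countable sections is a countable union of Borel graphs), the Jankov--von Neumann theorem (an analytic
set has a universally measurable uniformization), the universal measurability of analytic sets, and the boundedness of
analytic sets of wellorderings. The $\gb$-th Cantor--Bendixson derivative of a closed set $F$ is $F^{(\gb)}$. For countable
$\gb$ it is a Borel function of $F$. A compact set has \emph{finite rank} if one of its finite derivatives is empty.

\section{Codes}
\label{codes}

Let $\hat T=\mathbb Q^+\times\cantor$, where the set $\mathbb Q^+$ of positive rationals is discrete. The elements of
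$\hat T_q=\{q\}\times\cantor$ have \emph{label} $q$. Let $\cF$ be the set of closed subsets of $\hat T$, identified with the
product of the hyperspaces $K(\hat T_q)$, in each of which the empty set is isolated. The space $\cF$ is compact; fix a
compatible metric $d$. Membership and inclusion are closed relations, union is continuous, and disjointness from a given
compact open set is a clopen condition. The union of a compact subset of $\cF$ is closed. For $G\in\cF$ let
$$\|G\|=\sup_q\ q\cdot|G\cap\hat T_q|.$$
This \emph{norm} is subadditive and lower semicontinuous. If $\|G\|<q$ then all elements of $G$ have labels below $q$.

Let $\hat\cS_q$ be the compact space of all sequences $\langle G_m:m\leq\gw\rangle$ in $\cF$ such that for every $m\leq\gw$,
$\|G_m\|\leq q$ and all elements of $G_m$ have labels below $q$, and for every $m\in\gw$, $d(G_m,G_\gw)\leq 2^{-m}$.
For each $q$ fix a continuous surjection from $\hat T_q$ onto $\hat\cS_q\times\cantor$. Fix also a Borel surjection from
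$\cantor$ onto $LO\times(\baire)^\gw$, where $LO$ is the space of linear orderings of $\gw$. In this way every $u\in\hat T_q$ carries

\begin{itemize}
\item a sequence $s(u)=\langle G_m(u):m\leq\gw\rangle\in\hat\cS_q$
\item a linear ordering $\prec_u$ of $\gw$ and functions $f^u_n\in\baire$ for $n\in\gw$,
\end{itemize}

\noindent and all combinations of these data occur. The map $(u,m)\mapsto G_m(u)$ is continuous on $\hat T_q\times(\gw+1)$.

Call a set $G\subset\hat T$ \emph{full} if $G_\gw(u)\subset G$ for all $u\in G$. Let $T^0=\hat T$, let $T^{j+1}$ be the set of
those $u$ for which every $G_m(u)$, $m\leq\gw$, is a full subset of $T^j$, and let $T=\bigcap_jT^j$. Thus $u\in T$ if and only if every
$G_m(u)$ is a full subset of $T$. Write $T_q=T\cap\hat T_q$.

\begin{definition}
A \emph{code} is an element of $T$. A \emph{configuration} is a full subset of $T$ of finite norm, and $\cC\subset\cF$ is the set of
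all configurations. Let $\cS_q$ be the set of sequences in $\hat\cS_q$ consisting of configurations, and $\cS$ the disjoint
union of the spaces $\cS_q$.
\end{definition}

\begin{claim}
\label{basicclaim}
\begin{enumerate}
\item $T$ is closed, and the sets $\{G\in\cC:\|G\|\leq r\}$ and $\cS_q$ are compact.
\item $\cC$ is closed under finite unions.
\item Each $s\in\cS_q$ is $s(u)$ for a code $u\in T_q$ with any prescribed $\prec_u$ and $\langle f_n^u:n\in\gw\rangle$.
\item If $u\in T_q$ then $[u]=\{u\}\cup G_\gw(u)$ is a configuration of norm $q$.
\end{enumerate}
\end{claim}

\begin{proof}
Suppose that full sets $G^j$ converge to $G$ in $\cF$ and $u\in G$. There are $u^j\in G^j$, for large $j$, converging to $u$, and the
inclusions $G_\gw(u^j)\subset G^j$ pass to the limit. So fullness is a closed condition. By induction all the sets $T^j$ are closed,
and (1) follows. The other items are immediate from the definitions.
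\end{proof}

A code $u$ is a \emph{leaf} if all the sets $G_m(u)$ are empty. Then $\{u\}$ is a configuration. For $Z\subset T$ and $n\in\gw$ put
$$E_n(Z)=\bigcup\{G_m(u):u\in Z,\ n\leq m\leq\gw\},$$
and write $E_n(u)$ for $E_n(\{u\})$. The \emph{descendants} of $u$ are the elements of the sets $E_0(u), E_0(E_0(u))$, and so on.
There are countably many of them, and their labels are below that of $u$. For $G\in\cC$ let $D(G)$ consist of the elements of $G$ and their
descendants, and for $s=\langle G_m:m\leq\gw\rangle\in\cS$ let $D(s)=\bigcup_mD(G_m)$. So $D(s(u))$ is the set of descendants of $u$. The
relations $v\in D(G)$ and $v\in D(s)$ are $\gs$-compact, and their sections are countable.

Let $\rho(u)$ be the order type of the largest wellordered initial segment of $\prec_u$. For a countable ordinal $\ga$ the
set $\{u:\rho(u)<\ga\}$ is Borel, since $\rho(u)\geq\ga$ says that for each $\gb<\ga$ there is a number whose $\prec_u$-predecessors have type $\gb$.

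\begin{claim}
\label{boundclaim}
For every finite Borel measure on $\cC$ or on $\cS$ there is an infinite ordinal $\ga<\gw_1$ such that for almost every $y$, $\rho(v)<\ga$
holds for all $v\in D(y)$.
\end{claim}

\begin{proof}
By the Lusin--Novikov theorem it suffices to bound $\rho(v(y))$ almost everywhere for a single partial Borel function $v$. For $j\in\gw$, the
set of those $y$ for which the $\prec_{v(y)}$-predecessors of $j$ are wellordered is coanalytic. It has a Borel subset of the same measure,
and on that subset the order types are bounded by a countable ordinal $\gb_j$. Almost everywhere, $\rho(v(y))\leq\sup_j(\gb_j+1)$.
\end{proof}

\begin{definition}
A code $u$ is \emph{valid} if $\prec_u$ is a wellordering and for every descendant $v$ of $u$ there is $n$ such that $f^u_n$ is either an
infinite descending sequence in $\prec_v$, or an order preserving map from $\prec_v$ into a proper initial segment of $\prec_u$. The set of valid
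codes is denoted by $W_0$.
\end{definition}

The set $W_0$ is coanalytic. If $u$ and $v$ are valid and $v$ is a descendant of $u$, then $\rho(v)<\rho(u)$.

\begin{lemma}
\label{validlemma}
For every Borel probability measure on $\cS$ there is a measurable function which assigns to almost every $s\in\cS$ a valid code $u$ with
$s(u)=s$ and with the same label as $s$. In particular, every $s\in\cS$ has such a code.
\end{lemma}

\begin{proof}
Take $\ga$ from Claim~\ref{boundclaim} and a wellordering $\prec$ of $\gw$ of type $\ga$. For almost every $s$, each of the countably many
orderings $\prec_v$, $v\in D(s)$, is either illfounded or embeds into a proper initial segment of $\prec$. List the witnesses and use
Claim~\ref{basicclaim}(3) to get a valid code $u$ with $s(u)=s$ and ${\prec_u}={\prec}$. The valid codes with ${\prec_u}={\prec}$ form a Borel set,
so the Jankov--von Neumann theorem applies. For the last sentence use a point mass.
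\end{proof}

\section{Saturated sets}
\label{saturated}

In this section and the next, $W$ is an arbitrary coanalytic subset of $W_0$. Theorem~\ref{firsttheorem} only needs the case $W=W_0$.

\begin{definition}
A closed set $F\subset T$ is \emph{saturated} if for every $u\in F\cap W$ there is $n$ such that $E_n(u)\subset F$. It is \emph{tame} if for every label
$q$ there is a compact set $C\subset F\cap T_q$ of finite rank such that

\begin{description}
\item[(*)] for every compact open set $V\subset T_q\setminus C$ there is $n$ with $E_n(F\cap V)\subset F$
\item[(**)] for every $u\in C\cap W$ there is $n$ with $E_n(u)\subset F$.
\end{description}
\end{definition}

\begin{claim}
\label{tameclaim}
Tame sets are saturated, and they form an analytic subset of $\cF$.
\end{claim}

\begin{proof}
Every point of $F\cap T_q$ is either in $C$ or in a compact open set as in (*), which gives the first assertion. For fixed $V$ and $n$ the condition
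$E_n(F\cap V)\subset F$ is closed in $F$, by the argument for Claim~\ref{basicclaim}. There are countably many sets $V$, so (*) is a Borel condition on
$F$ and $C$. The compact sets of finite rank form a Borel family of countable sets, and by the Lusin--Novikov theorem their elements can be enumerated
by Borel functions. As the complement of $W$ is analytic, (**) is then a countable conjunction of analytic conditions.
\end{proof}

For a countable set $H\subset T$ let $\rk(H)=\sup\{\rho(u)+1:u\in H\cap W\}$. The following lemma is the heart of the paper.

\begin{lemma}
\label{mainlemma}
For every configuration $G$ there is a countable tame set $F\supset G$ such that every element of $F\setminus G$ is a descendant of an element of $G\cap W$, and
$F^{(\gw\cdot(\rk(G)+1))}=\emptyset$.
\end{lemma}

\begin{proof}
We need some terminology. A set $H\subset T$ is \emph{thin} if it is closed and full and each $H\cap T_q$ has finite rank. Configurations are thin,
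and so are finite unions of thin sets. An open set $U\subset T$ is \emph{large} if $T\setminus U$ is compact. A \emph{rule} is a pair
$(q,n)\in\mathbb Q^+\times\gw$, and a set $H$ \emph{obeys} it if $E_n(H\cap T_q)\subset H$. Any union of sets obeying a rule obeys it as well.

\begin{claim}
\label{ruleclaim}
Suppose that a thin set $H$ obeys a finite set $R$ of rules, $U\supset H$ is large, and $Z\subset H\cap T_q$ is compact. Then there are a number $n$ and a
thin set $H'$ such that $E_n(Z)\subset H'\subset U$, $H'$ obeys $R$, and $H'$ consists of descendants of elements of $Z$.
\end{claim}

\begin{proof}
First note that $E_n(Y)$ is thin whenever $Y\subset T_p$ is a compact set of finite rank. It is closed and full, being the union of a compact family of
configurations. The index set $J=Y\times[n,\gw]$ of this family has finite rank. Each configuration is finite in each label, so a convergent sequence of distinct
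points of $E_n(Y)$ uses infinitely many indices, and its limit lies in $G_m(u)$ for some $(u,m)\in J^{(1)}$. By induction, $E_n(Y)^{(k)}$ is covered by the
configurations indexed by $J^{(k)}$, and so it is empty for large $k$.

For a closed set $Y\subset T$ and a rule $(p,n)$ let $\Gamma_{p,n}(Y)=Y\cup E_n(Y\cap T_p)$. This operation is monotone and preserves thinness. By compactness of
$T_p\times[n,\gw]$, it commutes with intersections of decreasing sequences of closed sets. Let $R[Y]$ result from applying to $Y$ the operations for all rules in $R$, in the order
of decreasing labels. Since $\Gamma_{p,n}$ adds only codes with labels below $p$, the set $R[Y]$ obeys $R$. Also $R[H]=H$.

The closed sets $E_n(Z)$ decrease to $\bigcup_{u\in Z}G_\gw(u)$, which is a subset of $H$ since $H$ is full. Therefore the closed sets $R[E_n(Z)]$ decrease to a subset of
$R[H]=H\subset U$. As $T\setminus U$ is compact, one of them is contained in $U$. It is the required set $H'$.
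\end{proof}

We will prove the following by induction on $\rk(H)$. The Lemma is the case $H=G$, $R=\emptyset$, $U=T$.

\begin{description}
\item[(\dag)] If a thin set $H$ obeys a finite set $R$ of rules and $U\supset H$ is large, then there is a countable tame set $F$ obeying $R$ such that
$H\subset F\subset U$, every element of $F\setminus H$ is a descendant of an element of $H\cap W$, and $F^{(\gw\cdot(\rk(H)+1))}=\emptyset$.
\end{description}

If $H\cap W=\emptyset$ then $F=H$ works, with $C=H\cap T_q$ witnessing tameness. Otherwise let $u_i:i\in\gw$ enumerate $H\cap W$, possibly with repetitions, and let $q_j:j\in\gw$
enumerate the labels. The space $T\setminus H$ is locally compact and $\gs$-compact. So there are large sets $U_i$ with $H\subset U_i\subset U$ such that every compact subset of $T\setminus H$
meets only finitely many of them.

For each $i$ we find a thin set $H_i\subset U_i$ and a finite set $R_i\supset R$ of rules such that

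\begin{itemize}
\item $H_i$ consists of descendants of $u_i$, and $E_n(u_i)\subset H_i$ for some $n$
\item $H_i$ obeys $R_i$, and $R_i$ contains a rule with label $q_j$ for every $j\leq i$.
\end{itemize}

\noindent Start with the set $H'$ which Claim~\ref{ruleclaim} gives for $H,R,U_i$ and $Z=\{u_i\}$, and with $R'=R$. Then do the following for $j=0,\dots,i$. Apply the Claim to
$H',R',U_i$ and $Z=H'\cap T_{q_j}$, getting a number $n$ and a set $H''$. Replace $H'$ with $H'\cup H''$, and add $(q_j,n)$ to $R'$. The new rule is obeyed because $H''$ contains no codes with label $q_j$.
The final $H',R'$ are $H_i,R_i$.

Since $H_i$ consists of descendants of the valid code $u_i$, we have $\rk(H_i)\leq\rho(u_i)<\rk(H)$. Let $F_i$ be given by the induction hypothesis for $H_i,R_i,U_i$, and put
$$F=H\cup\bigcup_iF_i.$$
This set is countable, obeys $R$, and is contained in $U$. Each $F_i$ consists of descendants of $u_i$. Every point outside of $H$ has a neighborhood which is disjoint from $H$ and meets only finitely many
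sets $F_i$. It follows that $F$ is closed. It also follows that $F^{(\gw\cdot\rk(H))}\subset H$, because the derivative of this order is empty for each $F_i$. As $H$ is thin, $\gw$ more derivatives leave nothing.

It remains to check tameness at a label $q=q_j$. For $i<j$ let $C_i$ witness the tameness of $F_i$ at $q$, and let $C=(H\cap T_q)\cup\bigcup_{i<j}C_i$. This is a compact set of finite rank. A compact open set
$V\subset T_q\setminus C$ is disjoint from $H$ and so meets only finitely many sets $F_i$. For each of them there is $n$ such that $E_n(F_i\cap V)\subset F_i$. If $i<j$ this follows from the choice of $C_i$, and if
$i\geq j$ it holds because $F_i$ obeys a rule with label $q$. The largest of these numbers $n$ works in (*). Finally, (**) holds for the codes in $H\cap W$ by the choice of the sets $H_i$, and for the codes in $C_i\cap W$ by the
choice of $C_i$.
\end{proof}

\section{A capacity}
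\label{capacity}

Let $X$ be the set of all finite and infinite sequences from the alphabet $2\times\gw\times 2$. For a finite sequence $\gs$, the \emph{cone} of $\gs$ is the set of all $x\in X$ extending $\gs$. The topology of $X$ is
generated by the cones and their complements. It is compact, metrizable, zero-dimensional and has no isolated points, so $X$ is homeomorphic to $\cantor$. Every open set containing $x$ contains a finite initial segment of
$x$, possibly $x$ itself. The three components of $x\in X$ are written $x^0,x^1,x^2$.

Fix an analytic family $\cY$ of saturated sets containing all tame sets. Let $V_k:k\in\gw$ enumerate the compact open subsets of $T$. For a closed set $F\subset T$ define $\chi_F\in\cantor$ by $\chi_F(k)=1$ if and only if
$V_k\cap F=\emptyset$. Choose a tree $S$ on $2\times\gw$ which projects to the analytic set $\{\chi_F:F\in\cY\}$. For $x\in X$ put
$$F_x=T\setminus\bigcup\{V_k:k<|x|,\ x^0(k)=1,\ (x^0,x^1)\restriction(k+1)\in S\}.$$
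The following properties are immediate.

\begin{description}
\item[(a)] $F_x$ is the intersection of the sets $F_\gs$ for finite $\gs\subset x$, and $F_\emptyset=T$.
\item[(b)] If $x$ is infinite and $(x^0,x^1)$ is a branch of $S$, then $F_x\in\cY$. For all other $x$, the set $T\setminus F_x$ is compact and open.
\item[(c)] For every $F\in\cY$ and $y\in\cantor$ there is an infinite $x$ with $F_x=F$ and $x^2=y$.
\end{description}

For a configuration $G$ let
$$O_G=\{x\in X:G\not\subset F_x\}.$$
By (a), the set $\{(x,G):x\in O_G\}$ is open in $X\times\cC$. Moreover $O_\emptyset=\emptyset$, $O_{G\cup H}=O_G\cup O_H$, and the empty sequence belongs to no $O_G$.

\begin{claim}
\label{limsupclaim}
If $u\in W$ and $x\in O_{G_m(u)}$ for infinitely many $m\in\gw$, then $x\in O_{[u]}$.
\end{claim}

\begin{proof}
Suppose that $[u]\subset F_x$. If $F_x\in\cY$ then saturation gives $G_m(u)\subset F_x$ for all large $m$. Otherwise $T\setminus F_x$ is a compact open set disjoint from $G_\gw(u)$, and therefore it is disjoint from
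$G_m(u)$ for all large $m$.
\end{proof}

For $B\subset X$ define
$$\phi(B)=\min\bigl(1,\ \inf\{\|G\|:G\in\cC,\ B\subset O_G\}\bigr).$$
Clearly $\phi$ is an outer regular submeasure.

\begin{lemma}
\label{philemma}
\begin{enumerate}
\item If $O\subset X$ is open then $\phi(O)=\sup\{\phi(V):V\subset O$ is clopen$\}$.
\item If for every $q$, each element of $\cS_q$ is $s(u)$ for some $u\in W\cap T_q$, then $\phi$ is a capacity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=\bigcup_mB_m$ be an increasing union, and let $q$ be a rational with $\sup_m\phi(B_m)<q<1$. Choose configurations $G_m$ of norm less than $q$ with $B_m\subset O_{G_m}$. Passing to a subsequence, we may assume that they converge to a
configuration $G_\gw$, and that $\langle G_m:m\leq\gw\rangle\in\cS_q$. In both parts it suffices to show that $\phi(B)\leq q$.

For (1), the sets $B_m$ are clopen and $B=O$. Given $x\in O$, find a finite sequence $\gs\subset x$ in $O$. For large $m$ the configuration $G_m$ meets the compact open set $T\setminus F_\gs$. Then $G_\gw$ meets it too, and $x\in O_{G_\gw}$.
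Thus $\phi(O)\leq\|G_\gw\|\leq q$.

For (2), take $u\in W\cap T_q$ with $s(u)=\langle G_m:m\leq\gw\rangle$. By Claim~\ref{limsupclaim}, $B\subset O_{[u]}$, and $\|[u]\|=q$.
\end{proof}

Let $A$ be the set of infinite sequences $x\in X$ such that $x^2$ codes a wellordering of $\gw$ whose type is greater than $\rho(u)$ for every $u\in F_x$. The condition on the type says that for no $u\in F_x$ is the wellordering
isomorphic to an initial segment of $\prec_u$. So $A$ is coanalytic.

\begin{lemma}
\label{setlemma}
$\phi(A)=1$, and $\phi(B)=0$ for every analytic set $B\subset A$.
\end{lemma}

\begin{proof}
Let $G$ be a configuration, and let $F\supset G$ be a countable tame set given by Lemma~\ref{mainlemma}. The function $\rho$ is bounded on $F$ by a countable ordinal, so by (c) there is $x\in A$ with $F_x=F$. Then $x\notin O_G$. This shows that $\phi(A)=1$.

If $B\subset A$ is analytic, the wellorderings coded by $x^2$ for $x\in B$ have types below some $\ga<\gw_1$. For any label $q$ there is a leaf $u\in T_q$ with $\rho(u)\geq\ga$. It belongs to no set $F_x$ with $x\in B$. Thus $B\subset O_{\{u\}}$ and $\phi(B)\leq q$.
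\end{proof}

\begin{corollary}
If $W=W_0$ then $\phi$ is an outer regular subadditive capacity which is not continuous in increasing unions of length $\gw_1$.
\end{corollary}

\begin{proof}
It is a capacity by Lemmas~\ref{validlemma} and~\ref{philemma}. The coanalytic set $A$ is an increasing union of $\gw_1$ many Borel sets, and Lemma~\ref{setlemma} applies.
\end{proof}

\section{Envelopes of measures}
\label{envelopes}

To prove Theorem~\ref{firsttheorem} we replace $\phi$ with the envelope of the measures below it. Let $W=W_0$. Fix a continuous surjection $\pi$ from $\baire$ onto the family of tame sets, and let
$$\cY=\Bigl\{\bigcup_{z\in K}\pi(z):K\subset\baire\text{ is compact}\Bigr\}.$$
This family is a continuous image of the Polish space $K(\baire)$, so it is analytic. Its members are closed unions of saturated sets, hence saturated. Use this family in the construction of Section~\ref{capacity}.

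Let $\cM$ be the set of Borel probability measures $\mu$ on $X$ such that $\mu(O_G)\leq\|G\|$ for all $G\in\cC$. It is convex and weakly compact, and it contains the point mass $\delta_\emptyset$ at the empty sequence. Put
$$c(B)=\inf\Bigl\{\sup_{\mu\in\cM}\mu(O):O\supset B\text{ is open}\Bigr\}.$$
This is an outer regular submeasure, and $c\leq\phi$.

We will study $c$ through its dual description. For a finite Borel measure $\nu$ on $\cC$ define the \emph{potential} and the \emph{weight} of $\nu$ by
$$g_\nu(x)=\nu\{G:x\in O_G\},\qquad w(\nu)=\int\|G\|\,d\nu(G),$$
and let $\gamma(B)=\inf\{w(\nu):g_\nu\geq 1$ on $B\}$, where $\inf\emptyset=\infty$. Potentials are lower semicontinuous by Fatou's lemma. If $g_\nu\geq 1$ on $B$ then $\{x:g_\nu(x)>1-\epsilon\}$ is an open superset of $B$ on which $\gamma$ is
at most $w(\nu)/(1-\epsilon)$. So $\gamma$ is outer regular.

\begin{lemma}
\label{gammalemma}
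The function $\gamma$ is continuous in countable increasing unions.
\end{lemma}

\begin{proof}
Let $B=\bigcup_mB_m$ be an increasing union, and suppose that $w(\nu_m)<r<\infty$ and $g_{\nu_m}\geq 1$ on $B_m$. We must show that $\gamma(B)\leq r$. Fix a positive integer $k$.

The total masses of the measures $\nu_m$ may be unbounded, so we first replace them with probability measures. Adding mass at the empty configuration, we may assume that $\nu_m$ has total mass $kn_m$ for a positive integer $n_m$. Let $G_m$ be the union of $n_m$
independent random configurations, each with distribution $\nu_m/(kn_m)$. By subadditivity of the norm, $\mathbb E\|G_m\|\leq r/k$. For $x\in B_m$,
\begin{equation}
\label{hit}
\Pr(x\in O_{G_m})\geq 1-\Bigl(1-\frac1{kn_m}\Bigr)^{n_m}\geq 1-e^{-1/k}.
\end{equation}

Pass to a subsequence along which the distributions of the pairs $(G_m,\|G_m\|)$ converge weakly on the compact space $\cF\times[0,\infty]$. By Skorokhod's representation theorem \cite[Theorem 6.7]{billingsley}, pairs with these distributions can be realized on one probability
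space so that they converge almost surely, say to $(G_\gw,t)$. Fatou's lemma gives $\mathbb Et\leq r/k$. So almost surely $t<\infty$, and by Claim~\ref{basicclaim}(1), $G_\gw$ is a configuration of norm at most $t$. Thinning out the sequence again, we may assume that
$\Pr(d(G_m,G_\gw)>2^{-m})\leq 2^{-m}$.

Let $q$ be the first rational, in a fixed enumeration, such that $t<q<t+k^{-2}$. Let $G'_m=G_m$ if $\|G_m\|<q$ and $d(G_m,G_\gw)\leq 2^{-m}$. Let $G'_m=G_\gw$ otherwise, and also for $m=\gw$. Almost surely, $\langle G'_m:m\leq\gw\rangle\in\cS_q$, and by the Borel--Cantelli lemma
$G'_m=G_m$ for all but finitely many $m$. Lemma~\ref{validlemma} provides a random valid code $u\in T_q$ with $s(u)=\langle G'_m:m\leq\gw\rangle$. Let $\nu$ be the distribution of the configuration $[u]$. Then
$$w(\nu)=\mathbb Eq\leq r/k+k^{-2}.$$

If $x\in B$ then (\ref{hit}) holds for all large $m$. So with probability at least $1-e^{-1/k}$, $x\in O_{G_m}$ holds for infinitely many $m$. By Claim~\ref{limsupclaim}, $g_\nu(x)\geq 1-e^{-1/k}$. Rescaling $\nu$, we get
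$$\gamma(B)\leq\frac{r/k+k^{-2}}{1-e^{-1/k}},$$
and the right hand side tends to $r$ as $k\to\infty$.
\end{proof}

The next lemma is a minimax argument of the kind familiar from potential theory \cite{fuglede}.

\begin{lemma}
\label{duallemma}
$c=\min(1,\gamma)$. The function $c$ is a capacity, and $c(B)=\sup_{\mu\in\cM}\mu(B)$ for all analytic sets $B$.
\end{lemma}

\begin{proof}
If $O$ is open, $g_\nu\geq 1$ on $O$ and $\mu\in\cM$, then by Fubini's theorem $\mu(O)\leq\int g_\nu\,d\mu=\int\mu(O_G)\,d\nu(G)\leq w(\nu)$. So $c\leq\min(1,\gamma)$ on open sets.

Now let $K\subset X$ be compact and $0<r<\min(1,\gamma(K))$. We claim that some probability measure $\lambda$ on $K$ satisfies $r\lambda(V)\leq\|G\|$ for all $G\in\cC$ and all clopen $V\subset O_G$. If not, by compactness there are finitely many pairs $(V_i,G_i):i<n$ whose
demands cannot be met simultaneously. Then the compact convex set of the vectors $\langle r\lambda(V_i)-\|G_i\|:i<n\rangle$ is disjoint from $(-\infty,0]^n$. Separating these two sets and taking point masses for $\lambda$, we find reals $a_i\geq 0$ such that
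$$r\sum_ia_i1_{V_i}(x)>\sum_ia_i\|G_i\|\quad\text{for all }x\in K.$$
Let $b>0$ be the least value of $\sum_ia_i1_{V_i}$ on $K$. The measure $\nu=\sum_i(a_i/b)\delta_{G_i}$ has weight less than $r$ and potential at least $1$ on $K$, contradicting $r<\gamma(K)$.

With $\lambda$ as claimed, $\mu=r\lambda+(1-r)\delta_\emptyset$ belongs to $\cM$ and $\mu(K)\geq r$. Thus $\min(1,\gamma(K))\leq\sup_{\mu\in\cM}\mu(K)$. Every open set is a countable increasing union of compact sets, so Lemma~\ref{gammalemma} gives $\min(1,\gamma)\leq c$ on open sets.
The two functions are outer regular and agree on open sets, so they are equal, and $c$ is a capacity. The formula for $c(B)$ has been proved for compact sets, and Choquet's theorem extends it to analytic sets.
\end{proof}

\begin{lemma}
\label{biglemma}
$\gamma(A)=\infty$.
\end{lemma}

\begin{proof}
Given a finite Borel measure $\nu$ on $\cC$, we must find $x\in A$ with $g_\nu(x)<1$. Take $\ga$ from Claim~\ref{boundclaim}. For almost every $G$ the function $\rho$ is below $\ga$ on $D(G)$, and in particular $\rk(G)\leq\ga$. For such $G$, Lemma~\ref{mainlemma} yields $z\in\baire$ such that
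$$G\subset\pi(z),\qquad\pi(z)^{(\gw\cdot(\ga+1))}=\emptyset,\qquad\rho(v)<\ga\text{ for all }v\in\pi(z).$$
This is a Borel relation between $G$ and $z$. Indeed, the second clause is Borel and makes $\pi(z)$ countable, so the Lusin--Novikov theorem applies to the third.

By the Jankov--von Neumann theorem, $z=z(G)$ can be chosen measurably. By Lusin's theorem there is a compact set $\cC_0\subset\cC$ with $\nu(\cC\setminus\cC_0)<1$ on which this choice is defined and continuous. The set $F=\bigcup_{G\in\cC_0}\pi(z(G))$ belongs to $\cY$, it includes every $G\in\cC_0$,
and $\rho<\ga$ on $F$. Use (c) to find $x$ such that $F_x=F$ and $x^2$ codes a wellordering of type $\ga$. Then $x\in A$ and $g_\nu(x)\leq\nu(\cC\setminus\cC_0)<1$.
\end{proof}

Theorem~\ref{firsttheorem} now follows, after identifying $X$ with $\cantor$. By Lemma~\ref{duallemma}, $c$ is an outer regular subadditive capacity and an envelope of measures. Together with Lemma~\ref{biglemma} this gives $c(A)=1$. Analytic subsets of $A$ are $c$-null by Lemma~\ref{setlemma}, since $c\leq\phi$.
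This applies in particular to the Borel constituents of $A$.

\section{Complexity}
\label{complexity}

We turn to Theorem~\ref{secondtheorem}, again identifying $X$ with $\cantor$. For the upper bound, observe that $\psi^*$ is a capacity if and only if the following holds. For all rationals $r<r'$ and all open sets $O_m:m\in\gw$ with $\psi^*(O_m)\leq r$, there is an open set $O$ with $\psi^*(O)\leq r'$ and
$\bigcup_n\bigcap_{m\geq n}O_m\subset O$. The value of $\psi^*$ at an open set is a Borel function of $\psi$ and a code for the set, and the last inclusion is a coanalytic condition. So the statement is $\mathbf\Pi^1_3$.

For the lower bound, let $Q=\{b\in\baire:\forall a\ \exists y\ P(b,a,y)\}$, where $P\subset(\baire)^3$ is coanalytic. For $b\in\baire$ let $W_b$ be the set of valid codes $u$ such that for every descendant $v$ of $u$ there is $n$ with $P(b,f^v_0,f^u_n)$. The relation $u\in W_b$ is coanalytic in the pair $(b,u)$.

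Let $\cY_b$ be the family of sets which are tame with respect to $W_b$. The proof of Claim~\ref{tameclaim} shows that the relation $F\in\cY_b$ is analytic in the pair $(b,F)$. So there is a tree on $\gw\times 2\times\gw$ whose section $S_b$ projects to $\{\chi_F:F\in\cY_b\}$ for every $b$. Let $\phi_b$ be the submeasure
built from $W_b$ and $S_b$ in Section~\ref{capacity}, and let $\psi_b$ be its restriction to the clopen sets. By Lemma~\ref{philemma}(1), $\psi_b^*=\phi_b$.

\begin{claim}
The map $b\mapsto\psi_b$ is continuous.
\end{claim}

\begin{proof}
Let $V\subset X$ be clopen. By compactness there are finitely many finite sequences $\gs_i\in V$ whose cones cover $V$. Then $V\subset O_G$ if and only if $G\not\subset F_{\gs_i}$ for all $i$. The set $F_{\gs_i}$ depends only on $b\restriction|\gs_i|$, and the set $\cC$ does not depend on $b$. So $\psi_b(V)$ depends only on a fixed finite part of $b$.
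\end{proof}

\begin{lemma}
\label{reductionlemma}
The submeasure $\phi_b$ is a capacity if and only if $b\in Q$.
\end{lemma}

\begin{proof}
Suppose that $b\in Q$ and $s\in\cS_q$. Choose a wellordering of $\gw$ of type greater than $\rho(v)$ for all $v\in D(s)$. For each $v\in D(s)$ choose a witness as in the definition of validity, and also a point $y$ with $P(b,f^v_0,y)$. List all these countably many objects as $f_n:n\in\gw$. Claim~\ref{basicclaim}(3) then gives a code
$u\in W_b\cap T_q$ with $s(u)=s$. By Lemma~\ref{philemma}(2), $\phi_b$ is a capacity.

Suppose on the other hand that for some $a$ there is no $y$ with $P(b,a,y)$. Choose distinct leaves $v_m\in T_{1/2}$, $m\in\gw$, with $f_0^{v_m}=a$. None of them is a descendant of a code in $W_b$. The sets $B_n=\bigcap_{m\geq n}O_{\{v_m\}}$ increase, and $\phi_b(B_n)\leq 1/2$. Let $G$ be any configuration, and let $F\in\cY_b$ be its superset
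from Lemma~\ref{mainlemma}. Every $v_m$ which belongs to $F$ must belong to $G$, so there are only finitely many such $m$. A point $x$ with $F_x=F$ then lies in $\bigcup_nB_n\setminus O_G$. It follows that $\phi_b(\bigcup_nB_n)=1$, and $\phi_b$ is not a capacity.
\end{proof}

This proves Theorem~\ref{secondtheorem}(1). For (2), take a lightface $\Pi^1_1$ relation $P$, not depending on $b$, such that $\exists y\ P(b,a,y)$ is the usual $\Sigma^1_2$ formula for $a\in L$. Make all the choices of the construction in $L$, and let $\psi=\psi_b$ for the constant zero function $b$. The choices are those of the metric, the surjections in
Section~\ref{codes}, the sets $V_k$ and the tree. Their required properties are at most $\Pi^1_2$, so by Shoenfield absoluteness they hold for the same objects reinterpreted in the universe. The value $\psi(V)$ is determined by the norms of the configurations which meet finitely many given compact open sets, so it is the same in $L$ and in the universe by
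$\Sigma^1_1$ absoluteness. Thus $\psi\in L$, and by Lemma~\ref{reductionlemma}, $\psi^*$ is a capacity if and only if every real is constructible.

\end{document}
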